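\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mel}{\mathrm{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}[1]{\mathrm{Tr}_s\big[#1\big]}

\title{A short proof of the full asymptotics of analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give an elementary proof of Finski's theorem on the Ray-Singer torsion of the
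powers $L^p$ of a positive line bundle, twisted by a vector bundle, over a compact
Hermitian manifold of dimension $n$. The theorem says that the logarithm of the
torsion has a complete expansion in $p^{n-i}\log p$ and $p^{n-i}$, that the
coefficients are local, and that the logarithmic ones are independent of the
metrics. The expansion is the Mellin transform of one heat kernel estimate which
holds for all times. We prove that estimate by solving scalar ordinary differential
equations and applying Duhamel's principle in $L^2$. We also recover Finski's
formulas for the subleading coefficients.

\tableofcontents

\section{Introduction}

Ray and Singer \cite{RS} attached to a holomorphic Hermitian vector bundle over a
compact Hermitian manifold its analytic torsion, a weighted product of regularized
determinants of Kodaira Laplacians. Bismut-Vasserot \cite{BV} found the leading
behaviour of this number for high powers of a positive line bundle, and
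Gillet-Soul\'e \cite{GS} used their formula in the arithmetic Hilbert-Samuel
theorem. Finski \cite{Fi} extended the expansion to all orders. The aim of this
article is to prove his theorem by a short and direct argument.

The setting is the following. Let $(M,g^{TM},\Theta)$ be a compact Hermitian
manifold, $\dim_\comp M=n$, with volume form $dv_M=\Theta^n/n!$. The form $\Theta$
need not be closed. Let $(E,h^E)$ be a holomorphic Hermitian vector bundle and
$(L,h^L)$ a holomorphic Hermitian line bundle with Chern curvature $R^L$. Put
\[
 \omega=\frac{\sqrt{-1}}{2\pi}R^L,\qquad
 g^{TM}(\mathring R^LU,\ov V)=R^L(U,\ov V)\quad\text{for } U,V\in T^{(1,0)}M .
\]
We assume that $L$ is positive, that is, the eigenvalues
$\lambda_1,\dots,\lambda_n$ of $\mathring R^L$ are positive at every point. We write
$T(g^{TM},h^{L^p\otimes E})$ for the torsion of $L^p\otimes E$, see Definition
\ref{defn_torsion}. A coefficient is called \emph{local} if it is the integral over
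$M$ of a density whose value at a point is determined by the metrics near that point.

\begin{thm}[{Finski \cite[Theorem 1.1]{Fi}}]\label{thm_main}
There are local coefficients $\alpha_i,\beta_i\in\real$, $i\in\nat$, such that for
every $k\in\nat$, as $p\to+\infty$,
\begin{equation}\label{eq_main}
 -2\log T(g^{TM},h^{L^p\otimes E})
 =\sum_{i=0}^{k}p^{n-i}(\alpha_i\log p+\beta_i)+o(p^{n-k}).
\end{equation}
The numbers $\alpha_i$ are independent of $g^{TM}$, $h^L$ and $h^E$.
\end{thm}

\begin{rem}
The proof also shows that $\alpha_i=0$ for $i>n$. This is known. Starting from
Theorem \ref{thm_main}, K\"ohler \cite{Ko2} expressed all the $\alpha_i$ by
characteristic classes; see also Hajli \cite{Ha} for projective spaces.
\end{rem}

The first coefficients can be read off from the same construction. Formula
\eqref{eq_0} below is due to Bismut-Vasserot \cite[Theorem 8]{BV}, and \eqref{eq_1}
to Finski \cite[Theorem 1.3]{Fi}. Set
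\[
 d_M=\rk E\int_Mc_1(TM)\frac{\omega^{n-1}}{(n-1)!},\qquad
 d_E=\int_Mc_1(E)\frac{\omega^{n-1}}{(n-1)!}.
\]

\begin{thm}\label{thm_coef}
The leading coefficients are
\begin{equation}\label{eq_0}
 \alpha_0=\frac{n\rk E}{2}\int_M\frac{\omega^n}{n!},\qquad
 \beta_0=\frac{\rk E}{2}\int_M\log\det\Big(\frac{\mathring R^L}{2\pi}\Big)
 \frac{\omega^n}{n!}.
\end{equation}
When $\Theta=\omega$, the next ones are, with $\zeta$ the Riemann zeta function,
\begin{equation}\label{eq_1}
 \alpha_1=\frac{3n+1}{12}\,d_M+\frac n2\,d_E,\qquad
 \beta_1=\frac{24\zeta'(-1)+2\log(2\pi)+7}{24}\,d_M+\frac12\,d_E .
\end{equation}
\end{thm}

Let us compare the proofs. The one in \cite{Fi} rests on the analytic localization
of Bismut-Lebeau \cite{BL}, as developed by Dai-Liu-Ma \cite{DLM} and Ma-Marinescu
\cite[\S\S1.6, 4.2, 5.5]{MM}. Finite propagation speed replaces the Kodaira
Laplacian $\Box_p$ of $L^p\otimes E$ by an operator on $\comp^n$, built so as to
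keep a spectral gap. The heat kernel of that operator is controlled by resolvent
estimates in rescaled Sobolev norms. Small, intermediate and large times are then
treated separately. The last assertion of Theorem \ref{thm_main} is derived from the
anomaly formula of \cite{BGS} and the expansion of the Bergman kernel. We know of no
other proof in general. Among later works, \cite{Ko1} concerns homogeneous spaces,
\cite{Ko2} takes Finski's theorem as an input, and \cite{LMMW} obtains the leading
terms for sequences of line bundles by analytic localization.

We use none of these tools. The expansion comes from one estimate for
$e^{-t\Box_p}$, Theorem \ref{thm_heat}, whose remainder $O(t^{k-n}e^{-cpt})$ is valid
for all $t>0$. Two observations make this estimate elementary.
\begin{enumerate}
\item If the heat kernel is sought as Mehler's Gaussian times polynomials, with
coefficients depending on $u=pt$, the heat equation becomes a triangular system of
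scalar equations in $u$. On forms of positive degree, the only ones that the torsion
involves, the solutions decay exponentially because of a sign. So a single parametrix
serves for all times.
\item The trace of $e^{-2t\Box_p}(y,y)$ is the squared $L^2$-norm of
$e^{-t\Box_p}(\cdot,y)$. So the error has to be bounded only in $L^2$, and the
spectral gap on $M$ does this.
\end{enumerate}

The ingredients have classical sources. The parametrix is a variant of that of
Minakshisundaram-Pleijel \cite{MP}, with Mehler's kernel (cf. \cite[\S4.2]{BGV}) in
place of the Euclidean one. The closest earlier form of Theorem \ref{thm_heat} is
due to Ma-Marinescu-Zelditch \cite[Theorem 1.1]{MMZ}, who proved an expansion of the
same shape for bounded $pt$ by analytic localization; for the Bochner Laplacian they
also used a parametrix on the circle bundle. For parallel curvature, expansions in
this regime were studied by Avramidi-Fucci \cite{AF}. The exponential decay of the
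coefficients goes back to \cite{DLM}. The spectral gap is \cite[Theorem 1]{BV}, and
we reprove the part that we need. Independence of the metrics comes from the
variation argument of Ray-Singer \cite{RS}. To obtain \eqref{eq_1}, we follow the
usual method of invariant theory and examples, see \cite{Gi}. The paper \cite{Fi}
also contains versions of Theorem \ref{thm_main} for families and for orbifolds,
which we do not treat.

In Section \ref{sect_2} we state the heat kernel estimate and deduce Theorem
\ref{thm_main} from it. The estimate is proved in Section \ref{sect_3}. Section
\ref{sect_4}, which is not needed for Theorem \ref{thm_main}, contains the proof of
Theorem \ref{thm_coef}.

\medskip\noindent\textbf{Notation.}
The number operator $N$ multiplies $(0,q)$-forms by $q$, and
$\str{A}=\Tr[(-1)^NA]$. Kernels are taken with respect to $dv_M$. We let $\mu>0$ be
the minimum over $M$ of the eigenvalues $\lambda_j$, and we put $\gamma=\mu/2$.
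Constants $C$, and those implicit in $O(\cdot)$, may depend on the order of an
expansion. Unless $p$ is said to be fixed, they do not depend on $p$, on the time, or
on the point of $M$.

\section{From the heat kernel to the torsion, Theorem \ref{thm_main}}\label{sect_2}

Section \ref{sect_21} collects definitions and standard facts. In Section
\ref{sect_22} we prove Theorem \ref{thm_main}, assuming Theorem \ref{thm_heat}.

\subsection{Mellin transform and analytic torsion}\label{sect_21}

Let $f$ be a continuous function on $]0,+\infty[$ which decays exponentially at
infinity and satisfies $f(t)=\sum_{j=-n}^0f^{[j]}t^j+O(t)$ as $t\to0$. Its Mellin
transform
\[
 \Mel[f](s)=\frac1{\Gamma(s)}\int_0^{\infty}f(t)\,t^{s-1}dt,\qquad
 \operatorname{Re}s>n,
\]
extends meromorphically to $\operatorname{Re}s>-1$. Since $1/\Gamma(s)=s+O(s^2)$, it
is holomorphic at $0$, and
\begin{equation}\label{eq_mellin}
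\begin{gathered}
 \Mel[f](0)=f^{[0]},\qquad \Mel[f(p\,\cdot)](s)=p^{-s}\Mel[f](s),\\
 \Mel[f]'(0)=\int_0^\infty f(t)\frac{dt}t\quad\text{if }f(t)=O(t).
\end{gathered}
\end{equation}

Let $\Box_p=\dbar\,\dbar^*+\dbar^*\dbar$ act on $\Omega^{(0,\bullet)}(M,L^p\otimes E)$.
We use the following textbook facts, in which $p$ is fixed and the metrics may depend
smoothly on a parameter $\tau\in[0,1]$; see
\cite[Theorems 2.30, 2.48 and Corollary 2.50]{BGV}. The operator $e^{-t\Box_p}$ has
a kernel which is smooth in all variables for $t>0$, and
\begin{equation}\label{eq_var}
 \partial_\tau\str{Ne^{-t\Box_p}}=-t\,\str{N(\partial_\tau\Box_p)e^{-t\Box_p}}.
\end{equation}
For a smooth family of bundle endomorphisms $Y$, we have, uniformly in $\tau$,
\begin{equation}\label{eq_small}
 \str{Ye^{-t\Box_p}}=\textstyle\sum_{j=-n}^0c_j(\tau)\,t^j+O(t)\quad\text{as }t\to0,
\end{equation}
where the $c_j$ are continuous.

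\begin{defn}\label{defn_torsion}
Let $P_p^\perp$ be the orthogonal projection onto $(\ker\Box_p)^\perp$ and let
$\zeta_p=-\Mel\big[\mathrm{Tr}_s[Ne^{-t\Box_p}P_p^\perp]\big]$. The analytic torsion
is $T(g^{TM},h^{L^p\otimes E})=\exp(-\frac12\zeta_p'(0))$.
\end{defn}

\subsection{Expansion of the torsion}\label{sect_22}

\begin{thm}\label{thm_heat}
There are $c>0$, $p_0\geq1$ and functions $f_i:[0,+\infty[\,\times M\to\real$,
$i\in\nat$, with the following properties.
\begin{enumerate}
\item Each $f_i(u,y)$ is smooth in $u$, and it and its $u$-derivatives are
continuous in $(u,y)$. We have $|f_i(u,y)|\le C_ie^{-cu}$, and $f_i(\cdot,y)$ is
determined by a finite jet of the metrics at $y$.
\item For $p\ge p_0$, the operator $\Box_p$ is injective in positive degree. For all
$k>n$, $p\ge p_0$, $t>0$ and $y\in M$,
\begin{equation}\label{eq_heat}
 \Big|\str{Ne^{-t\Box_p}(y,y)}-\sum_{i=0}^{k-1}t^{i-n}f_i(pt,y)\Big|
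 \le C_k\,t^{k-n}e^{-cpt}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $a_i(u,y)=u^{i-n}f_i(u,y)$ and $A_i(u)=\int_Ma_i(u,y)\,dv_M(y)$. By the first
part of Theorem \ref{thm_heat}, the functions $a_i(\cdot,y)$ satisfy the assumptions
of Section \ref{sect_21} uniformly in $y$. So we get local coefficients by setting
\begin{equation}\label{eq_coef}
\begin{aligned}
 \alpha_i&=\Mel[A_i](0)=\textstyle\int_M\Mel[a_i(\cdot,y)](0)\,dv_M(y),\\
 \beta_i&=-\Mel[A_i]'(0)=-\textstyle\int_M\Mel[a_i(\cdot,y)]'(0)\,dv_M(y).
\end{aligned}
\end{equation}
For $i>n$ we have $A_i(u)=O(u)$, hence $\alpha_i=0$. Let $k>n$ and $p\ge p_0$.
Integrating \eqref{eq_heat} over $M$ gives
\begin{equation}\label{eq_theta}
 \theta_p(t):=\str{Ne^{-t\Box_p}}=\sum_{i<k}p^{n-i}A_i(pt)+r_p(t),\qquad
 |r_p(t)|\le Ct^{k-n}e^{-cpt}.
\end{equation}
As $N$ vanishes on $\ker\Box_p$, we have
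$\zeta_p(s)=-\sum_{i<k}p^{n-i-s}\Mel[A_i](s)-\Mel[r_p](s)$. By \eqref{eq_mellin},
\[
 \zeta_p'(0)=\sum_{i<k}p^{n-i}(\alpha_i\log p+\beta_i)-\int_0^\infty r_p(t)\frac{dt}t .
\]
The integral is bounded by $C\,\Gamma(k-n)(cp)^{n-k}$. Since $k$ is arbitrarily
large, \eqref{eq_main} follows.

\medskip
\textbf{Independence of the metrics.} By \eqref{eq_theta}, the constant term of
$\theta_p$ at $t=0$ is the polynomial $\theta_p^{[0]}=\sum_{i\le n}\alpha_ip^{n-i}$
for all $p\ge p_0$. It is therefore enough to show, for fixed $p$, that
$\theta_p^{[0]}$ does not depend on the metrics.

Join two triples of metrics by a smooth path, $\tau\in[0,1]$; positivity along the
path is not needed. The $L^2$-products are related by
$\langle\cdot,\cdot\rangle_\tau=\langle B_\tau\cdot,\cdot\rangle_0$, where $B_\tau$
is a bundle automorphism preserving the degree. Thus
$\dbar^*_\tau=B_\tau^{-1}\dbar_0^*B_\tau$. With $Y=B_\tau^{-1}\partial_\tau B_\tau$
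and $X=\dbar^*Y-Y\dbar^*$, we get $\partial_\tau\Box_p=\dbar X+X\dbar$. The
supertrace vanishes on supercommutators, $\dbar$ and $\dbar^*$ commute with $\Box_p$,
and $[N,\dbar]=\dbar$. Hence
\[
 \str{N(\dbar X+X\dbar)e^{-t\Box_p}}=\str{\dbar Xe^{-t\Box_p}}
 =\str{Y\Box_pe^{-t\Box_p}} .
\]
By \eqref{eq_var}, it follows that
\[
 \theta_p(t)|_{\tau=1}-\theta_p(t)|_{\tau=0}=t\,h'(t),\qquad
 h(t)=\int_0^1\str{Ye^{-t\Box_p}}\,d\tau .
\]
Let $\delta$ be the constant term of the left side. Dividing by $t$ and integrating,
we see that, as $t\to0$, $h(t)$ is a polynomial in $1/t$ plus $\delta\log t+O(1)$.
By \eqref{eq_small}, $\delta=0$.
\end{proof}

\begin{rem}
By \eqref{eq_heat}, $a_i(u,y)$ is the coefficient of $p^{n-i}$ in
$\mathrm{Tr}_s[Ne^{-u\Box_p/p}(y,y)]$. So \eqref{eq_coef} gives the precise form
\cite[Theorem 2.7]{Fi} of Theorem \ref{thm_main} as well.
\end{rem}

\section{A parametrix for all times, Theorem \ref{thm_heat}}\label{sect_3}

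We rescale $\Box_p$ in Section \ref{sect_31}, solve the heat equation formally in
Section \ref{sect_32}, and bound the error in Section \ref{sect_33}. Throughout, we
fix a degree $q\ge1$ and restrict $\Box_p$ to sections of $F\otimes L^p$, where
$F=\Lambda^q(T^{*(0,1)}M)\otimes E$. We write $\nabla$ for the connections induced by
the Chern connections of $T^{(1,0)}M$, $E$ and $L$.

\subsection{The Kodaira Laplacian and its rescaling}\label{sect_31}

Let $w_1,\dots,w_n$ be a local orthonormal frame of $T^{(1,0)}M$, with dual frame
$w^j$. Let $e_j=\ov w^j\wedge$, and let $\iota_j$ be the contraction with $\ov w_j$.
The endomorphism $\Omega=\sum_{j,l}R^L(w_j,\ov w_l)\,e_l\iota_j$ of $F$ does not
depend on the frame. Where the frame diagonalizes $\mathring R^L$, it equals
$\sum_j\lambda_je_j\iota_j$. Since $q\ge1$, we have $\Omega\ge\mu$.

\begin{lem}\label{lem_gap}
There are local sections $U_j,V_j,W$ of $\End(F)$, independent of $p$, such that
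\begin{equation}\label{eq_BK}
 \Box_p=-\sum_j\nabla_{w_j}\nabla_{\ov w_j}+p\,\Omega
 +\sum_j\big(U_j\nabla_{w_j}+V_j\nabla_{\ov w_j}\big)+W .
\end{equation}
There is $p_0\geq1$ such that $\Box_p\ge\gamma p$ on $L^2(M,F\otimes L^p)$ for
$p\ge p_0$.
\end{lem}

\begin{proof}
Up to bundle maps independent of $p$, the operators $\dbar$ and $\dbar^*$ are
$\sum e_l\nabla_{\ov w_l}$ and $-\sum\iota_j\nabla_{w_j}$. We have
$\iota_je_l=\delta_{jl}-e_l\iota_j$. So, modulo terms of the form $U\nabla_{w_j}$,
$V\nabla_{\ov w_j}$, $W$ with coefficients independent of $p$,
\[
 \Box_p\equiv-\sum_j\nabla_{w_j}\nabla_{\ov w_j}
 +\sum_{j,l}e_l\iota_j[\nabla_{w_j},\nabla_{\ov w_l}]
 \equiv-\sum_j\nabla_{w_j}\nabla_{\ov w_j}+p\,\Omega
 \equiv(\nabla'')^*\nabla''+p\,\Omega,
\]
where $\nabla''$ is the $(0,1)$-part of $\nabla$. This gives \eqref{eq_BK}. With a
partition of unity, write $\Box_p-(\nabla'')^*\nabla''-p\,\Omega$ as a finite sum of
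such terms with compactly supported coefficients. For a smooth section $\xi$,
integration by parts gives $\langle U\nabla_{w_j}\xi,\xi\rangle
=-\langle U\xi,\nabla_{\ov w_j}\xi\rangle+O(\|\xi\|^2)$. Therefore
\[
 \langle\Box_p\xi,\xi\rangle\ge\|\nabla''\xi\|^2-C\|\nabla''\xi\|\,\|\xi\|
 +(\mu p-C)\|\xi\|^2\ge(\mu p-C')\|\xi\|^2.\qedhere
\]
\end{proof}

An \emph{adapted frame} consists of a point $y\in M$ and orthonormal bases of
$T_y^{(1,0)}M$, $E_y$ and $L_y$, the first of which satisfies
$\mathring R^Lw_j=\lambda_jw_j$. Adapted frames form a compact space. Fix one. For a
small $r>0$, independent of the frame, use the normal coordinates
\[
 x\mapsto\exp_y\textstyle\sum_j(x_jw_j+\ov x_j\ov w_j),\qquad x\in\comp^n,\quad |x|\le r,
\]
and trivialize $T^{(1,0)}M$, $F$ and $L$ by parallel transport along rays. This
extends the $w_j$ to a local orthonormal frame. All the resulting functions of $x$,
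with their derivatives, depend continuously on the adapted frame. This makes the
constants below uniform in $y$.

We have $dv_M=\varrho(x)\,dx$, where $dx$ is the Lebesgue measure and
$\varrho(0)=2^n$. The connection form of $L$ in this radial gauge is
(cf. \cite[Proposition 1.18]{BGV})
\begin{equation}\label{eq_gauge}
 \Gamma^L_x=\int_0^1R^L_{sx}(x,\cdot)\,s\,ds
 =\frac12\sum_j\lambda_j(x_j\,d\ov x_j-\ov x_j\,dx_j)+O(|x|^2).
\end{equation}
Introduce the variables
\begin{equation}\label{eq_scale}
 \eps=\sqrt t,\qquad u=pt,\qquad z=x/\eps,
\end{equation}
and write $\partial_j=\partial/\partial z_j$, $\dbar_j=\partial/\partial\ov z_j$. Let
$H(\eps)$ be the operator $t\Box_p$ expressed in $(\eps,u,z)$. For
$w\in\{w_j,\ov w_j\}$,
\[
 \eps\nabla_w=w(\eps z)+u\,\eps^{-1}\Gamma^L(w)(\eps z)+\eps\,\Gamma^F(w)(\eps z).
\]
Here $\Gamma^F$ is the connection form of $F$, and $w(\eps z)$ is the vector field in
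$z$ whose coefficients are those of $w$ at $\eps z$. As $\Gamma^L$ vanishes at $0$,
the middle term is a sum of terms $uz_l\,g(\eps z)$ and $u\ov z_l\,g(\eps z)$ with $g$
smooth. So by \eqref{eq_BK}, $H(\eps)$ is a finite sum of terms $g(\eps z)P$, where
$g$ is a smooth matrix function and $P$ is a differential operator in $z$ with
coefficients polynomial in $(\eps,u,z,\ov z)$. The substitution
$(\eps,z)\mapsto(-\eps,-z)$ changes the sign of $\eps\nabla_w$, so it preserves
$H(\eps)$. Taylor's formula for the functions $g$ now gives, for every $k\geq1$,
\begin{equation}\label{eq_taylor}
 H(\eps)=\sum_{m<2k}\eps^mH_m+\eps^{2k}\widetilde H_k(\eps),
\end{equation}
with the following properties. The $H_m$ are differential operators in $z$ with
coefficients polynomial in $(u,z,\ov z)$, and $H_m$ multiplies the parity in $z$ by
$(-1)^m$. The coefficients of $\widetilde H_k(\eps)$ are bounded on $|\eps z|\le r$ by
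a polynomial in $(\eps,u,|z|)$. By \eqref{eq_BK} and \eqref{eq_gauge},
\[
 H_0=-\sum_j\big(\partial_j-\tfrac12u\lambda_j\ov z_j\big)
 \big(\dbar_j+\tfrac12u\lambda_jz_j\big)+u\,\Omega_y .
\]
Finally, put $\mathcal D=u\partial_u-\frac12\sum_j(z_j\partial_j+\ov z_j\dbar_j)-n$.
For any function $\Phi(\eps,u,z)$, the chain rule gives
\begin{equation}\label{eq_chain}
 (\partial_t+\Box_p)(t^{-n}\Phi)
 =t^{-n-1}\big(\tfrac12\eps\partial_\eps+\mathcal D+H(\eps)\big)\Phi .
\end{equation}

\subsection{Transport equations}\label{sect_32}

For $u\ge0$, define
\[
 \sigma_j(u)=\frac{u\lambda_j}2\coth\frac{u\lambda_j}2,\qquad
 b_j^\pm(u)=\sigma_j(u)\pm\frac{u\lambda_j}2,\qquad
 G(u,z)=\exp\Big(-\sum_j\sigma_j(u)|z_j|^2\Big).
\]
The functions $\sigma_j$, $b_j^\pm$ are smooth, are $O(1+u)$, and equal $1$ at $u=0$.
They satisfy
\begin{equation}\label{eq_b}
 \sigma_j\ge1,\qquad b_j^\pm>0,\qquad \sigma_j-u\sigma_j'=b_j^+b_j^-,\qquad
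 u(b_j^+)'=(1-b_j^-)\,b_j^+ .
\end{equation}
Conjugation by $G$ gives
\[
 G^{-1}\mathcal DG=\mathcal D+\sum_j(\sigma_j-u\sigma_j')|z_j|^2,\qquad
 G^{-1}H_0G=u\,\Omega_y-\sum_j(\partial_j-b_j^+\ov z_j)(\dbar_j-b_j^-z_j).
\]
By \eqref{eq_b}, the terms in $|z_j|^2$ cancel in the sum:
\begin{equation}\label{eq_L}
 \mathcal L:=G^{-1}(\mathcal D+H_0)G=\mathcal D+u\,\Omega_y
 +\sum_j\big(b_j^-+b_j^-z_j\partial_j+b_j^+\ov z_j\dbar_j-\partial_j\dbar_j\big).
\end{equation}

Let $\mathcal P$ be the space of polynomials in $(z,\ov z)$ whose coefficients are
smooth functions of $u\in[0,+\infty[$, with values in $\End(F_y)$, which are
$O(e^{-au})$ for every $a<\mu$. Our operators act on $\End(F_y)$ by left
multiplication. Each $G^{-1}H_mG$ preserves $\mathcal P$, since it contains no
derivative in $u$ and its coefficients are polynomials in $z$, $\ov z$, $u$ and the
$\sigma_j(u)$.

\begin{lem}\label{lem_ode}
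Let $m\ge1$ and $\psi\in\mathcal P$. There is $\varphi\in\mathcal P$ with
$(\mathcal L+\frac m2)\varphi=\psi$. If $\psi$ is even or odd in $z$, then $\varphi$
has the same parity.
\end{lem}

\begin{proof}
We use induction on the degree of $\psi$. By linearity, we may take
$\psi=g(u)\,z^I\ov z^JX$, where $X\in\End(F_y)$ satisfies $\Omega_yX=\kappa X$ with
$\kappa\ge\mu$. Let $d=|I|+|J|$. For a scalar function $h(u)$, \eqref{eq_L} gives
\begin{gather*}
 (\mathcal L+\tfrac m2)(h\,z^I\ov z^JX)=(uh'+\ell h)\,z^I\ov z^JX
 -h\sum_j\partial_j\dbar_j(z^I\ov z^J)X,\\
 \ell(u)=\frac{m-d}2-n+\kappa u+\sum_j\big((I_j+1)\,b_j^-(u)+J_j\,b_j^+(u)\big).
\end{gather*}
The term with $\partial_j\dbar_j$ is zero or has degree $d-2$, so the induction
hypothesis applies to it. It remains to solve $uh'+\ell h=g$ with $h$ smooth and
$O(e^{-au})$ for every $a<\mu$.

We have $\nu:=\ell(0)=(m+d)/2>0$. The function $\eta(u)=(\ell(u)-\nu)/u$ is smooth on
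$[0,+\infty[$, and a smooth solution is
\begin{equation}\label{eq_ode}
 h(u)=\int_0^1s^{\nu-1}\exp\Big(-\int_{su}^u\eta(v)\,dv\Big)\,g(su)\,ds .
\end{equation}
Since $b_j^\pm>0$, we have $\eta(u)\ge\mu-(d+n)/u$. Thus, for $a<\mu$, we have
$\eta\ge a$ outside a bounded interval, and the exponential in \eqref{eq_ode} is at
most $Ce^{-a(u-su)}$. As $|g(su)|\le Ce^{-asu}$, we get $h(u)=O(e^{-au})$.
\end{proof}

By the last identity of \eqref{eq_b}, the element
\begin{equation}\label{eq_phi0}
 \varphi_0(u)=(2\pi)^{-n}\,b_1^+(u)\cdots b_n^+(u)\,e^{-u\Omega_y}
\end{equation}
of $\mathcal P$ satisfies $\mathcal L\varphi_0=0$; the product $G\varphi_0$ is Mehler's
kernel. The construction in Lemma \ref{lem_ode} yields successively
$\varphi_m\in\mathcal P$, of parity $(-1)^m$, such that
\begin{equation}\label{eq_transport}
 \big(\mathcal L+\tfrac m2\big)\varphi_m=-\sum_{l=1}^mG^{-1}H_l(G\varphi_{m-l}),\qquad m\ge1 .
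\end{equation}
Each $\varphi_m$ is determined by $H_0,\dots,H_m$, hence by a finite jet of the
metrics at $y$. By \eqref{eq_ode}, its coefficients and their $u$-derivatives are
jointly continuous in $u$ and the adapted frame. Its degree and its decay bounds are
uniform in the frame.

\subsection{Proof of Theorem \ref{thm_heat}}\label{sect_33}

The injectivity of $\Box_p$ follows from Lemma \ref{lem_gap}. Let $k>n$ and
$p\ge p_0$. Choose a smooth real function $\chi$ with compact support in $|x|<r$,
equal to $1$ on $|x|\le r/2$. In the variables \eqref{eq_scale}, put for all $t>0$
\[
 \Phi=G\sum_{m<2k}\eps^m\varphi_m,\qquad Q_t(x)=\chi(x)\,t^{-n}\Phi(\eps,u,z),\qquad
 K_t(x)=e^{-t\Box_p}(x,y).
\]
Both $Q_t$ and $K_t$ are smooth sections of
$(F\otimes L^p)\otimes(F\otimes L^p)_y^*$ over $M$. We write $|\cdot|$ for the
pointwise Hilbert-Schmidt norm and $\|\cdot\|$ for the corresponding $L^2$-norm.

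\medskip\noindent\textbf{1. The error in the heat equation.}
Let $R_t=(\partial_t+\Box_p)Q_t$. By \eqref{eq_taylor}, \eqref{eq_chain} and
\eqref{eq_transport},
\[
 t^{n+1}R_t=\chi(\eps z)\Big(\sum_{\substack{l,m<2k\\ l+m\ge2k}}\eps^{l+m}H_l(G\varphi_m)
 +\eps^{2k}\widetilde H_k(\eps)\Phi\Big)+\big[H(\eps),\chi(\eps z)\big]\Phi .
\]
On the support of the commutator we have $1\le(2\eps|z|/r)^{2k}$. Fix $a$ with
$\gamma<a<\mu$. Every term on the right is then bounded by
$\eps^{2k}e^{-au-|z|^2}$ times a polynomial in $(\eps,u,|z|)$. Since $\eps^2\le u$,
the exponential absorbs this polynomial:
\[
 |R_t|\le Ct^{k-n-1}e^{-\gamma u-|z|^2/2},\qquad\text{and likewise}\qquad
 |\Phi|\le Ce^{-\gamma u-|z|^2/2}.
\]
As $dx=t^ndz$, we obtain for all $t>0$
\begin{equation}\label{eq_L2}
 \|R_t\|\le Ct^{k-n/2-1}e^{-\gamma pt},\qquad \|Q_t\|\le Ct^{-n/2}e^{-\gamma pt}.
\end{equation}

\medskip\noindent\textbf{2. Comparison with the heat kernel.}
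We have $\varrho(0)\Phi(0,0,z)=\pi^{-n}e^{-|z|^2}\mathrm{Id}$. So, for fixed $p$ and
$\tau\to0$, the sections $Q_\tau$ are bounded in $L^1$ and converge weakly to the
Dirac mass $\delta_y\,\mathrm{Id}$. For $v\in(F\otimes L^p)_y$ and a smooth section
$\xi$ of $F\otimes L^p$,
\[
 \partial_\tau\langle Q_\tau v,e^{-(t-\tau)\Box_p}\xi\rangle
 =\langle R_\tau v,e^{-(t-\tau)\Box_p}\xi\rangle .
\]
Integration over $0<\tau<t$ gives $Q_t-K_t=\int_0^te^{-(t-\tau)\Box_p}R_\tau\,d\tau$.
By Lemma \ref{lem_gap} and \eqref{eq_L2},
\[
 \|Q_t-K_t\|\le C\int_0^te^{-\gamma p(t-\tau)}\,\tau^{k-n/2-1}e^{-\gamma p\tau}d\tau
 \le C't^{k-n/2}e^{-\gamma pt}.
\]
The semigroup property and self-adjointness give $\Tr e^{-2t\Box_p}(y,y)=\|K_t\|^2$.
Using \eqref{eq_L2} again, and $t\le pt$, we find
\begin{equation}\label{eq_compare}
 \big|\Tr e^{-2t\Box_p}(y,y)-\|Q_t\|^2\big|
 \le Ct^{k-n}(1+t^k)e^{-2\gamma pt}\le C't^{k-n}e^{-\gamma pt}.
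\end{equation}

\medskip\noindent\textbf{3. A Gaussian integral.}
On all of $\comp^n$ we have
$(\chi^2\varrho)(x)=\sum_{l<2k}\varrho_l(x)+O(|x|^{2k})$, where $\varrho_l$ is the
term of degree $l$ in the Taylor series of $\varrho$. Using $\eps^2\le u$ once more,
we get
\begin{equation}\label{eq_gauss}
 t^n\|Q_t\|^2=\int_{\comp^n}(\chi^2\varrho)(\eps z)\,|\Phi|^2dz
 =\sum_{m<2k}\eps^mS^q_m(u)+O(\eps^{2k}e^{-\gamma u}),
\end{equation}
where
\begin{equation}\label{eq_S}
 S^q_m(u)=\sum_{l+m'+m''=m}\int_{\comp^n}\varrho_l(z)\,
 \Tr[\varphi_{m'}^*\varphi_{m''}]\,G^2\,dz .
\end{equation}
The functions $S_m^q$ are real, independent of $k$, smooth on $[0,+\infty[$, and
$O(e^{-\gamma u})$. For odd $m$ the integrand is odd in $z$, so $S_m^q=0$. Now
combine \eqref{eq_compare} with \eqref{eq_gauss}, replace $t$ by $t/2$, and sum over
$q$. This gives \eqref{eq_heat} with $c=\gamma/2$ and
\begin{equation}\label{eq_f}
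 f_i(u,y)=2^{n-i}\sum_{q=1}^n(-1)^qq\,S^q_{2i}(u/2).
\end{equation}
Taking $t=u/p$ and $p\to\infty$ in \eqref{eq_heat}, we see that $f_i(u,y)$ does not
depend on the choice of adapted frame at $y$. The function $f_i$ and its
$u$-derivatives are continuous in $u$ and the frame. As the space of frames is
compact and maps onto $M$, they are continuous in $(u,y)$. By \eqref{eq_S},
$f_i(\cdot,y)$ involves only a finite jet of the metrics at $y$. This proves Theorem
\ref{thm_heat}, and with it Theorem \ref{thm_main}. \qed

\section{Proof of Theorem \ref{thm_coef}}\label{sect_4}

\subsection{The coefficients $\alpha_0,\beta_0$}

We have $\int G^2dz=\prod_j\pi/(2\sigma_j)$ and
$b_j^+(u)^2/\sigma_j(u)=b_j^+(2u)$. So \eqref{eq_phi0} and \eqref{eq_S} give
$S_0^q(u)=2^{-n}\Tr\varphi_0(2u)$. Moreover,
\[
 \str{Ne^{-u\Omega_y}}=-\rk E\sum_je^{-u\lambda_j}\prod_{l\ne j}(1-e^{-u\lambda_l}).
\]
By \eqref{eq_f}, it follows that
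\begin{align*}
 a_0(u,y)&=-\rk E\,\det\Big(\frac{\mathring R^L}{2\pi}\Big)\sum_j\frac1{e^{u\lambda_j}-1},\\
 \Mel[a_0(\cdot,y)](s)&=-\rk E\,\det\Big(\frac{\mathring R^L}{2\pi}\Big)\,
 \zeta(s)\sum_j\lambda_j^{-s}.
\end{align*}
Now \eqref{eq_0} follows from \eqref{eq_coef}, since $\zeta(0)=-\frac12$,
$\zeta'(0)=-\frac12\log(2\pi)$ and $\det(\mathring R^L/2\pi)\,dv_M=\omega^n/n!$.

\subsection{The coefficients $\alpha_1,\beta_1$}

Assume that $\Theta=\omega$. Then $M$ is K\"ahler, all $\lambda_j$ equal $2\pi$, and
every orthonormal frame is adapted.

\begin{lem}\label{lem_univ}
There are functions $g_1,g_2$, depending only on $n$, such that
$A_1(u)=g_1(u)\,d_M+g_2(u)\,d_E$.
\end{lem}

\begin{proof}
In the K\"ahler case the Chern and Levi-Civita connections agree, and the
expressions for $\dbar$, $\dbar^*$ in the proof of Lemma \ref{lem_gap} are exact.
That computation gives the Bochner-Kodaira formula:
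$\Box_p-(\nabla'')^*\nabla''-2\pi pN$ is an endomorphism linear in the curvatures
$R^{TM}$ and $R^E$.

We use the standard expansions in normal coordinates
\cite[Propositions 1.18, 1.28]{BGV}. The differences $w_j-\partial/\partial x_j$ and
$\varrho-2^n$ are $O(|x|^2)$, and the connection forms of $TM$ and $F$ are $O(|x|)$.
As $R^L=2\pi\sum w^j\wedge\ov w^j$, the error term in \eqref{eq_gauge} is $O(|x|^3)$.
In each case, the Taylor term of the indicated order is a universal linear function
of $(R_y^{TM},R_y^E)$. Hence $H_1$, $\varrho_1$, $\varphi_1$ vanish, while $H_2$,
$\varrho_2$, and then $\varphi_2$, are universal linear functions of
$(R_y^{TM},R_y^E)$. By \eqref{eq_S} and \eqref{eq_f},
\[
 a_1(u,y)=\rk E\cdot\Lambda_u(R^{TM}_y)+\Lambda'_u(\Tr R^E_y),
\]
where the linear forms $\Lambda_u,\Lambda'_u$ depend only on $n$ and $u$. The left
side is independent of the frame, so we may average these forms over $U(n)$. By
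Weyl's theorem, a $U(n)$-invariant linear form on tensors is a combination of
complete contractions (cf. \cite{Gi}). For a K\"ahler curvature tensor these are
multiples of the scalar curvature, and for a $(1,1)$-form they are multiples of its
trace with respect to $\omega$. By Chern-Weil theory, the two terms integrate to
universal multiples of $d_M$ and $d_E$.
\end{proof}

By Lemma \ref{lem_univ} and \eqref{eq_coef}, it suffices to check \eqref{eq_1}, in
each dimension, on two examples whose vectors $(d_M,d_E)$ are linearly independent.

First let $M=\mathbb{CP}^1$, let $L=\mathcal O(1)$ carry the Fubini-Study metric, and
let $E$ be trivial. The spectrum of $\Box_p$ on $(0,1)$-forms is classical
(cf. \cite{WY}): it consists of the numbers $2\pi l(l+p+1)$, $l\ge1$, with
multiplicities $2l+p+1$. Taking the coefficient of $p^0$ in $\theta_p(u/p)$, we get
\begin{align*}
 A_1(u)&=-\sum_{l\ge1}\big(2l+1-2\pi u\,l(l+1)\big)e^{-2\pi lu},\\
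 \Mel[A_1](s)&=-(2\pi)^{-s}\big((2-s)\zeta(s-1)+(1-s)\zeta(s)\big).
\end{align*}
As $\zeta(-1)=-\frac1{12}$, we find $\alpha_1=\frac23$ and
$\beta_1=b:=2\zeta'(-1)+\frac16\log(2\pi)+\frac7{12}$. By \eqref{eq_0},
$\alpha_0=\frac12$ and $\beta_0=0$.

Next let $M=(\mathbb{CP}^1)^n$ with the product data and trivial $E$, so that
$(d_M,d_E)=(2n,0)$. On each factor, $\mathrm{Tr}_s[e^{-t\Box_p}]$ is the Euler
characteristic $p+1$. Thus $\theta_p$ is $n(p+1)^{n-1}$ times its value for
$\mathbb{CP}^1$, and
\[
 \zeta_p'(0)=n(p+1)^{n-1}\Big(\big(\tfrac p2+\tfrac23\big)\log p+b+o(1)\Big).
\]
This gives $\alpha_1=n(3n+1)/6$ and $\beta_1=nb$, in agreement with \eqref{eq_1}.

Finally take $E=L$ on the same manifold, so that $(d_M,d_E)=(2n,n)$. This replaces
$p$ by $p+1$ in the last formula, which adds $n^2/2$ to $\alpha_1$ and $n/2$ to
$\beta_1$. This again agrees with \eqref{eq_1}, and Theorem \ref{thm_coef} is
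proved. \qed

\end{document}
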